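\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Fibered branched covers of prescribed genus and volume]
{Fibered $2$-fold branched covers of prescribed genus and nearly prescribed volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed, connected, oriented $3$-manifold, and let $g\ge2$ be at least its Heegaard genus. We prove that the hyperbolic genus $g$ surface bundles which are $2$-fold branched covers of $M$ realize every large volume, up to an error that tends to zero. For rational homology spheres we determine all genera for which this happens. For fibered $M$ we lower the bound on $g$ to the fiber genus plus two, which is best possible.
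\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $3$-manifold with Heegaard genus $g(M)$. We write $\Sigma_g$ for the closed oriented surface of genus $g$, and we call a bundle over $S^1$ with this fiber a \emph{$\Sigma_g$-bundle}. The branch set of a branched cover is always a non-empty link. By a theorem of Sakuma \cite{Sakuma}, for each $g\ge g(M)$ some $2$-fold branched cover of $M$ is a $\Sigma_g$-bundle; see also Koda--Sakuma \cite{KS}. Brooks \cite{Brooks} found hyperbolic covers of this kind for all $g\ge\max(2,g(M))$, and Montesinos \cite{Mon} constructed such covers from open books.

Let $\V_{g,c}(M)$ be the set of volumes of the hyperbolic $\Sigma_g$-bundles that are $2$-fold covers of $M$ branched over a link with $c$ components, and put $\V_g(M)=\bigcup_{c\ge1}\V_{g,c}(M)$. In this notation the theorem that motivates our work reads as follows.

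\begin{thm}[Hirose--Kalfagianni--Kin {\cite[Theorem 2]{HKK}}]\label{thm_HKK}
Suppose that $M$ contains a hyperbolic fibered knot of genus $g_0\ge2$. If $g\ge g_0$ and $j\in\{1,2\}$, then $\V_{2g+j-1,2j}(M)$ contains a strictly increasing sequence of numbers greater than $g/2$.
\end{thm}

Here large volume is obtained by raising the genus, and \cite[Question 4]{HKK} asks whether $\V_g(M)$ is unbounded for each sufficiently large $g$. The fibered knots of Baker--Futer--Purcell--Schleimer \cite{BFPS} give a positive answer for $S^2\times S^1$, and for $S^3$ in even genus at least $4$ \cite[Corollary 11]{HKK}. Oakley \cite[Corollary 1.2]{Oakley} then proved, for every $M$, that $\V_{2g}(M)$ is unbounded for all large $g$. His proof starts from fibered knots in $M$ and doubles their fibers.

We work with Heegaard splittings instead. Call a set $\V\subset\R$ \emph{asymptotically dense} if the distance from $x$ to $\V$ tends to $0$ as $x\to+\infty$. Our main result covers the whole range of Brooks' theorem.

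\begin{thm}\label{thm_main}
Let $M$ be a closed, connected, oriented $3$-manifold, let $g\ge\max(2,g(M))$, and let $2\le c\le 2g+2$. Then $\V_{g,c}(M)$ is asymptotically dense. That is, given $\varepsilon>0$, for every sufficiently large $x$ there is a hyperbolic $3$-manifold $N$ such that
\begin{itemize}
\item[(a)] $N$ is a $\Sigma_g$-bundle,
\item[(b)] $N$ is a $2$-fold cover of $M$ branched over a $c$-component link, and
\item[(c)] $|\mathrm{vol}(N)-x|<\varepsilon$.
\end{itemize}
\end{thm}

A fibered knot of genus $g_0$ gives a Heegaard splitting of genus $2g_0$, so Theorem \ref{thm_main} contains Theorem \ref{thm_HKK}. It also gives unbounded volume in every genus, even or odd, from $\max(2,g(M))$ on. The error in (c) cannot be removed, since hyperbolic volumes form a countable set.

For rational homology spheres we obtain a complete answer. A \emph{one-sided splitting of genus $g$} is a decomposition of $M$, along a surface of genus $g$, into a handlebody and a twisted $I$-bundle over a closed non-orientable surface.

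\begin{thm}\label{thm_QHS}
Suppose that $b_1(M)=0$. For $g\ge2$ and $c\ge1$ the following are equivalent.
\begin{itemize}
\item[(i)] Some $\Sigma_g$-bundle is a $2$-fold cover of $M$ branched over a $c$-component link.
\item[(ii)] $\V_{g,c}(M)$ is asymptotically dense.
\item[(iii)] Either $g\ge g(M)$ and $2\le c\le2g+2$, or $M$ has a one-sided splitting of genus $g$ and $c\le g+1$.
\end{itemize}
\end{thm}

If $H_1(M;\Z/2)=0$, then $M$ contains no closed non-orientable surface. Hence the ranges of both $g$ and $c$ in Theorem \ref{thm_main} are optimal.

\begin{cor}
If $H_1(M;\Z/2)=0$, then $\V_{g,c}(M)$ is asymptotically dense when $g\ge\max(2,g(M))$ and $2\le c\le2g+2$, and it is empty otherwise.
\end{cor}

It is natural to hope that Theorem \ref{thm_QHS} holds for all $M$. The next theorem disproves this, and it gives the optimal bound for fibered manifolds in terms of the fiber genus.

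\begin{thm}\label{thm_fibered}
\
\begin{itemize}
\item[(a)] If $M$ is a $\Sigma_h$-bundle with $h\ge1$, then $\V_g(M)$ is asymptotically dense for every $g\ge h+2$.
\item[(b)] For each $h\ge3$ there is a hyperbolic $\Sigma_h$-bundle $M$ with $b_1(M)=1$ and $g(M)=2h+1$ such that $\V_g(M)=\emptyset$ for all $g\le h+1$, although some $2$-fold branched cover of $M$ is a $\Sigma_{h+1}$-bundle.
\end{itemize}
\end{thm}

Thus the least genus with unbounded volume can be about half of $g(M)$. We do not determine this least genus for every $M$ with $b_1(M)>0$, and we leave the following open.

\begin{ques}
If $\V_g(M)$ is non-empty, must it be unbounded?
\end{ques}

\section{Pants decompositions and volume variation}\label{sec_volume}

In this section we prove a criterion for asymptotic density. As in Long--Morton \cite{LM} and \cite{HKK}, we regard Dehn twisting as Dehn filling. We drill out whole pants decompositions, following Agol \cite{Agol}, so that volume becomes additive.

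Let $\Sigma=\Sigma_g$ with $g\ge2$. By a curve we mean an isotopy class of essential simple closed curves. A multicurve is regarded as a finite set of curves, so $P\cap Q$ denotes the set of curves \emph{common} to $P$ and $Q$. Let $\tau_R$ be the product of the positive Dehn twists about the curves of a multicurve $R$. For all curves $\gamma,\gamma'$ and all $n\in\Z$ we have \cite[Proposition 3.4]{FM}
\begin{equation}\label{eq_twist}
\Bigl|\,i(\tau_R^n\gamma,\gamma')-|n|\sum_{\rho\in R}i(\gamma,\rho)\,i(\rho,\gamma')\Bigr|\le i(\gamma,\gamma').
\end{equation}
In particular the curves $\tau_R^n\gamma$ are pairwise distinct if $\gamma$ crosses $R$. Note that a curve which does not belong to a pants decomposition must cross it.

The mapping torus of $f$ is $T_f=\Sigma\times[0,1]/_{(x,1)\sim(f(x),0)}$. Suppose that $0<t_0<\dots<t_r<1$ and that $h_i$ is a product of powers of twists about the curves of a multicurve $X_i$. Then $T_{fh_r\cdots h_0}$ is a Dehn filling of $T_f\setminus\bigcup_iX_i\times\{t_i\}$, and the slopes tend to infinity with the exponents. We will use Thurston's Dehn surgery theorem \cite{ThurstonNotes} in the following form. If some cusps of a finite volume hyperbolic $3$-manifold are filled along slopes that tend to infinity, then the resulting manifolds are eventually hyperbolic, and their volumes converge to the original volume and are strictly smaller than it.

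Let $P,Q$ be pants decompositions of $\Sigma$. Let $Z$ be a component of $\Sigma$ cut along $P\cap Q$ which is not a pair of pants. Then $P$ and $Q$ induce pants decompositions $P_Z$ and $Q_Z$ of $Z$. We call
$$(\mathrm{int}\,Z\times[0,1])\setminus(P_Z\times\{0\}\cup Q_Z\times\{1\})$$
a \emph{block} of $(P,Q)$. The curves of $P_Z$, $Q_Z$ and $\partial Z$ are pairwise non-isotopic in $Z$, so the pared manifold that they define is acylindrical. By Thurston's hyperbolization theorem \cite{Morgan}, the block has a complete hyperbolic metric of finite volume whose boundary consists of totally geodesic thrice-punctured spheres. Let $v(P,Q)$ be the total volume of the blocks of $(P,Q)$. It is symmetric in $P$ and $Q$, it is invariant under all homeomorphisms of $\Sigma$, and it is positive if $P\ne Q$.

\begin{lem}[cf.\ Agol \cite{Agol}]\label{lem_stack}
Let $f$ be a mapping class, $B$ a possibly empty multicurve, and $P_0,\dots,P_r$ $(r\ge1)$ pants decompositions such that $P_{i-1}\cap P_i=B$ for $1\le i\le r$ and $f(P_r)\cap P_0=\emptyset$. For $0<t_0<\dots<t_r<1$ put
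$$\Lambda=(B\times\{t_0\})\cup\bigcup_{i=0}^r(P_i\setminus B)\times\{t_i\}.$$
Then $T_f\setminus\Lambda$ is hyperbolic, with volume $v(f(P_r),P_0)+\sum_{i=1}^rv(P_{i-1},P_i)$.
\end{lem}

\begin{proof}
Removing the annuli $B\times[t_0,t_r]$ in place of $B\times\{t_0\}$ does not change the homeomorphism type of the complement. Do so, and cut along the levels $t_0,\dots,t_r$. The pieces are the block of $(f(P_r),P_0)$, the blocks of the pairs $(P_{i-1},P_i)$, and products of a thrice-punctured sphere with an interval. We collapse the products. The blocks are then glued along geodesic thrice-punctured spheres, and the gluing maps are isotopic to isometries. A cusp section of a block is a flat annulus whose two boundary circles have equal length. So the sections of one fixed small circumference fit together into tori, and the resulting metric is complete.
\end{proof}

Monodromies that contain a conjugate $waw^{-1}$ with $w$ long were used to produce large volume in \cite{BFPS,Oakley}. For suitable $w$ we can compute the volume almost exactly.

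\begin{prop}\label{prop_dense}
Let $P\ne R$ be pants decompositions of $\Sigma$, let $B=P\cap R$, and let $G=\langle\tau_{P\setminus B},\tau_{R\setminus B}\rangle$. Let $a,b$ be homeomorphisms of $\Sigma$, both preserving or both reversing the orientation, such that
$$a(B)=B,\qquad a(P)\cap P=B,\qquad b(P)\cap P=\emptyset.$$
Then the volumes of the hyperbolic manifolds among the mapping tori of $b\,w\,a\,w^{-1}\tau_B^m$, for $w\in G$ and $m\in\Z$, form an asymptotically dense set.
\end{prop}

\begin{proof}
Let $\V$ be this set of volumes, and put $R_n=\tau_{R\setminus B}^n(P)$. Every curve of $P\setminus B$ crosses $R\setminus B$. Hence there is $n_0$ with $P\cap R_n=B$ for all $n\ge n_0$.

\medskip\noindent{\bf Claim 1.} As $n\to\infty$, the numbers $v(P,R_n)$ converge to $2v(P,R)$ and are eventually strictly smaller than it.

\medskip\noindent Proof of Claim 1.
Choose $f$ with $f(P)\cap P=\emptyset$, for instance a high power of a pseudo-Anosov map. Lemma \ref{lem_stack} for the sequence $P,R,P$ gives a hyperbolic manifold of volume $v(f(P),P)+2v(P,R)$. Fill the cusps of $R\setminus B$ so as to insert $h=\tau_{R\setminus B}^{-n}$ at the middle level. The result is the manifold of Lemma \ref{lem_stack} for the monodromy $fh$ and the sequence $P,h^{-1}(P)=R_n$. Its volume is $v(f(P),P)+v(P,R_n)$. The claim now follows from the Dehn surgery theorem.

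\medskip\noindent{\bf Claim 2.} Put $v_0=v(a(P),P)+v(b(P),P)$. For all $q\ge1$ and $n_1,\dots,n_q\ge n_0$, the number $v_0+4\sum_{j=1}^qv(P,R_{n_j})$ lies in the closure of $\V$.

\medskip\noindent Proof of Claim 2.
Let $P_0,\dots,P_{2q}$ be the sequence $P,R_{n_1},P,\dots,P,R_{n_q},P$. Apply Lemma \ref{lem_stack} to $f=ab$ and the sequence
$$a(P_{2q}),\dots,a(P_0),P_0,\dots,P_{2q}.$$
Consecutive terms have exactly $B$ in common, and $f(P_{2q})\cap a(P_{2q})=a(b(P)\cap P)=\emptyset$. So the link complement is hyperbolic, and its volume is the number in the claim.

Put $h_i=\tau_{P_i\setminus B}^m$ and $w=h_{2q}\cdots h_0$. Since $\tau_{R_n\setminus B}=\tau_{R\setminus B}^n\tau_{P\setminus B}\tau_{R\setminus B}^{-n}$, we have $w\in G$. Fill all cusps so as to insert $h_i$ at the level of $P_i$, the map $ah_i^{-1}a^{-1}$ at the level of $a(P_i)$, and $a\tau_B^ma^{-1}$ along $B$. Every curve of the link is twisted $\pm m$ times. The filled manifold has monodromy
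$$ab\cdot w\cdot aw^{-1}a^{-1}\cdot a\tau_B^ma^{-1}=a\,(b\,w\,a\,w^{-1}\tau_B^m)\,a^{-1}.$$
Letting $m\to\infty$ proves the claim.

\medskip
Let $\varepsilon>0$. By Claim 1 the numbers $4v(P,R_n)$, $n\ge n_0$, take two values $0<x<y$ with $y-x<\varepsilon$. By Claim 2 the closure of $\V$ contains $v_0+ix+(q-i)y$ for $0\le i\le q$. These numbers divide the interval $[v_0+qx,v_0+qy]$ into parts shorter than $\varepsilon$. The intervals for $q$ and $q+1$ meet once $q(y-x)\ge x$, so together they cover a half-line. This completes the proof.
\end{proof}

\section{Involutions on surfaces and Heegaard splittings}

We first recall Sakuma's construction \cite{Sakuma,KS}, allowing one-sided splittings as well. We then prove a converse, and a lemma that supplies the hypotheses of Proposition \ref{prop_dense}. Throughout this section $\Sigma=\Sigma_g$ with $g\ge2$.

\subsection{Covers from pairs of involutions}\label{subsec_sakuma}

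Let $\iota$ be an orientation-reversing involution of $\Sigma$, and let $r(\iota)$ be its number of fixed circles. The surface $\Sigma/\iota$ has Euler characteristic $1-g$ and $r(\iota)$ boundary components, so $r(\iota)\le g+1$. Put
$$E(\iota)=\Sigma\times[-1,1]/_{(x,t)\sim(\iota(x),-t)},$$
and identify $\partial E(\iota)$ with $\Sigma$ by $x\mapsto(x,1)$. The manifold $E(\iota)$ is homeomorphic to the orientable $I$-bundle over $\Sigma/\iota$. It is a handlebody if $r(\iota)>0$, and a twisted $I$-bundle over a closed non-orientable surface if $r(\iota)=0$. The quotient map is branched over $r(\iota)$ circles.

Every value $0\le r\le g+1$ occurs. Indeed, take a compact connected surface with Euler characteristic $1-g$ and $r$ boundary components, non-orientable unless $r=g+1$. On the boundary of the orientable $I$-bundle over it, the reflection in the fibers is an involution with $r$ fixed circles.

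For two such involutions put $M(\iota_1,\iota_2)=E(\iota_1)\cup_\Sigma E(\iota_2)$. Glue two copies of $\Sigma\times[-1,1]$ by $(x,1)_1\sim(x,1)_2$ and $(\iota_1(x),-1)_1\sim(\iota_2(x),-1)_2$. This shows that the mapping torus $T_{\iota_2\iota_1}$ is a $2$-fold cover of $M(\iota_1,\iota_2)$, branched over $r(\iota_1)+r(\iota_2)$ circles.

By the above, for any $M$ and $c\ge1$, condition (iii) of Theorem \ref{thm_QHS} is equivalent to the following.
\begin{itemize}
\item[$(*)$] There are orientation-reversing involutions $\iota_1,\iota_2$ of $\Sigma_g$ such that $M\cong M(\iota_1,\iota_2)$, $r(\iota_1)\ge1$ and $r(\iota_1)+r(\iota_2)=c$.
\end{itemize}

The next lemma goes back in essence to Tollefson \cite{Tollefson} and Sakuma \cite{Sakuma}. We include a proof of the form that we need.

\begin{lem}\label{lem_reverse}
Let $N$ be a $\Sigma_g$-bundle with fibered class $\phi\in H^1(N;\Z)$. Suppose that $N$ is a $2$-fold cover of $M$ branched over a $c$-component link, and that the covering involution $\sigma$ satisfies $\sigma^*\phi=-\phi$. Then $(*)$ holds.
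\end{lem}

\begin{proof}
Give $N$ a $\sigma$-invariant metric, and let $F$ be a least area surface homotopic to a fiber. Since $\sigma$ preserves $\ker\phi\subset\pi_1(N)$, the surface $\sigma(F)$ is also a least area surface homotopic to a fiber. By \cite[Theorems 5.1 and 6.2]{FHS}, each of them is embedded or doubly covers a one-sided surface, and they are disjoint or equal. A double cover is excluded because $[F]\ne0$. If $\sigma(F)=F$, then $\sigma$ exchanges the sides of $F$, and we replace $F$ by a nearby parallel copy. So we may assume that $F$ and $\sigma(F)$ are disjoint.

By \cite{Waldhausen} they cut $N$ into two copies of $\Sigma\times[-1,1]$. Co-orient both surfaces by $\phi$. Then $\sigma$ takes the positive side of $F$ to the negative side of $\sigma(F)$. Hence it preserves each product and exchanges its two boundary components. A finite group action on $\Sigma\times[-1,1]$ is conjugate to one that preserves the product structure \cite[Theorem 8.1]{MS}. So on the $i$-th product $\sigma$ is conjugate to $(x,t)\mapsto(\iota_i(x),-t)$ for an involution $\iota_i$, which reverses orientation because $\sigma$ preserves it. After identifying the boundaries of the two quotients we get $M\cong M(\iota_1,\iota_2)$ and $c=r(\iota_1)+r(\iota_2)$. Since $c\ge1$, we can number the products so that $r(\iota_1)\ge1$.
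\end{proof}

\subsection{Pants decompositions moved by an involution}

\begin{lem}\label{lem_moved}
Let $Q,R$ be pants decompositions with $Q\cap R=\emptyset$, and let $\iota$ be an orientation-reversing homeomorphism of $\Sigma$. For all large $n$, the pants decomposition $P=\tau_R^n(Q)$ satisfies $\iota(P)\cap P=\emptyset$.
\end{lem}

\begin{proof}
Otherwise there are $\gamma,\gamma'\in Q$ such that
$$\tau_R^n(\gamma)=\iota\tau_R^n(\gamma')=\tau_{\iota(R)}^{-n}(\iota\gamma')$$
for infinitely many $n>0$. Divide \eqref{eq_twist} by $n$ and let $n\to\infty$. We find that the weighted multicurves $\sum_{\rho\in R}i(\gamma,\rho)\rho$ and $\sum_{\rho\in\iota(R)}i(\iota\gamma',\rho)\rho$ have the same intersection number with every curve. Hence they are equal. Their support $R'$ is non-empty and crosses $\gamma$. The displayed equality now reads $\tau_{R'}^n(\gamma)=\tau_{R'}^{-n}(\iota\gamma')$. So $\tau_{R'}^{2n}(\gamma)=\iota\gamma'$ for infinitely many $n$, which is impossible.
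\end{proof}

\section{Proofs of Theorems \ref{thm_main} and \ref{thm_QHS}}

The hypotheses of Theorem \ref{thm_main} imply $(*)$, so that theorem is a special case of the following.

\begin{thm}\label{thm_split}
Let $g\ge2$. If $M$ satisfies $(*)$, then $\V_{g,c}(M)$ is asymptotically dense.
\end{thm}

\begin{proof}
Since $r(\iota_1)\ge1$, the manifold $H=E(\iota_1)$ is a handlebody. Let $Q$ be a pants decomposition of $\Sigma=\partial H$ by meridians of $H$. Some pseudo-Anosov map of $\Sigma$ extends over $H$ \cite{FL}. The image $R$ of $Q$ under a high power of this map consists of meridians and satisfies $Q\cap R=\emptyset$. By Lemma \ref{lem_moved} we can choose $n$ so that $P=\tau_R^n(Q)$ satisfies
$$\iota_1(P)\cap P=\iota_2(P)\cap P=\emptyset.$$
Also $P\cap R=\emptyset$. Twists about meridians extend over $H$. Hence $P$ consists of meridians, and every $w\in G=\langle\tau_P,\tau_R\rangle$ extends over $H$.

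The map $w\times\mathrm{id}$ induces a homeomorphism $E(\iota_1)\to E(w\iota_1w^{-1})$ that equals $w$ on the boundary. Precomposing it with an extension of $w^{-1}$ over $H$ gives one that is the identity on the boundary. Therefore $M(w\iota_1w^{-1},\iota_2)\cong M$. By Section \ref{subsec_sakuma}, the mapping torus of $\iota_2w\iota_1w^{-1}$ is a $2$-fold cover of $M$ branched over a $c$-component link, for every $w\in G$. Now apply Proposition \ref{prop_dense} with $B=\emptyset$, $a=\iota_1$ and $b=\iota_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_QHS}]
Theorem \ref{thm_split} shows that (iii) implies (ii), and clearly (ii) implies (i). Let $N$ be as in (i), with fibered class $\phi$ and covering involution $\sigma$. The class $\phi+\sigma^*\phi$ is the pullback of the transfer of $\phi$. This transfer lies in $H^1(M;\Z)=0$. So $\sigma^*\phi=-\phi$, and Lemma \ref{lem_reverse} gives (iii).
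\end{proof}

\section{Fiber genus vs.\ Heegaard genus}

In this section we prove Theorem \ref{thm_fibered}. The covers that we construct have two fibrations which are exchanged by the covering involution. Their fibers have half the Euler characteristic of the fiber lifted from $M$.

\subsection{A second fibration of the cover}

Let $S=\Sigma_h$ with $h\ge1$, let $M=T_f$ be an $S$-bundle, and let $k\ge1$. After an isotopy, $f$ exchanges two disjoint closed disks $D,D'\subset S$, and $f^2$ is the identity on them. Take disjoint arcs $\alpha_1,\dots,\alpha_k\subset\mathrm{int}\,D$. Put $\alpha_i'=f(\alpha_i)$, and choose disjoint disk neighborhoods $D_i'\subset\mathrm{int}\,D'$ of the arcs $\alpha_i'$. Let $Z$ be the complement in $S$ of slightly larger open disks around $D,D_1',\dots,D_k'$.

Slit two copies $S^\pm$ of $S$ along the $2k$ arcs $\alpha_i,\alpha_i'$ and glue them crosswise. This gives a $2$-fold cover $q\colon\widetilde S\to S$ branched over the $4k$ endpoints, with
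$$\chi(\widetilde S)=2(2-2h-2k).$$
Let $\sigma$ be its covering involution, and let $\tilde f$ be the lift of $f$ that exchanges $S^+$ and $S^-$. The preimage of $Z$ consists of two copies $Z^\pm$.

Let $\mathcal G$ be the group of diffeomorphisms of $\widetilde S$ which are supported in $q^{-1}(Z\cup D\cup D_1'\cup\dots\cup D_k')$, commute with $\sigma$, and cover a homeomorphism of $S$ that is isotopic to the identity. The isotopy may move the branch points.

\begin{lem}\label{lem_half}
For every $y\in\mathcal G$, the mapping torus $N=T_{\tilde fy}$ is a $2$-fold branched cover of $M$ and a $\Sigma_{h+k}$-bundle.
\end{lem}

\begin{proof}
The map $\sigma\times\mathrm{id}$ defines an orientation-preserving involution of $N$ with fixed points, which we again call $\sigma$. The quotient is the mapping torus of a map isotopic to $f$, so it is $M$.

Choose a smooth function $\beta\colon S\to[0,1]$ with $\beta^{-1}(0)=D$, $\beta^{-1}(1)=\bigcup_iD_i'$ and $\beta=1/2$ on $Z$. Each of the first two sets is disjoint from its image under $f$. So $\delta_0=1-\beta-\beta\circ f$ satisfies $|\delta_0|<1$. Near each slit $\delta_0$ vanishes and $\beta$ is constantly $0$ or $1$. We can therefore define smooth maps $\xi\colon\widetilde S\to\R/2\Z$ and $\delta\colon\widetilde S\to(-1,1)$ by
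$$\xi=\pm\beta\circ q,\qquad\delta=\pm\delta_0\circ q\qquad\text{on }S^\pm.$$
Both change sign under $\sigma$. Since $\tilde f$ exchanges the sheets and $1\equiv-1\pmod2$, we have $\xi\circ\tilde f+1=\xi+\delta$. We also have $\xi\circ y=\xi$, because $\xi$ is constant on each component of the set on which $y$ is supported.

Choose a smooth $\lambda\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, and that satisfies $|\lambda'|\max|\delta|<1$. Define
$$\theta(x,t)=\tfrac12\bigl(t+\xi(x)+\lambda(t)\,\delta(y(x))\bigr)\in\R/\Z.$$
Then $\theta(x,1)=\frac12(2+\xi(\tilde fy(x)))=\theta(\tilde fy(x),0)$, so $\theta$ is a smooth map $N\to\R/\Z$. As $\partial\theta/\partial t>0$, it is a fibration. Take an arc in $S$ from an endpoint of $\alpha_1$ to an endpoint of $\alpha_1'$ that otherwise misses the slits. Its preimage in $\widetilde S\times\{0\}$ is a loop on which $\theta$ has degree $\pm1$. Hence the fiber $F$ of $\theta$ is connected.

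The tangent plane fields of the fibrations $\theta$ and $t$ are both transverse to $\partial/\partial t$. So they have the same Euler class $e$, and $\sigma^*e=e$. From $\theta+\theta\circ\sigma=t$ we get $[F]+\sigma_*[F]=[\widetilde S]$. Evaluating $e$ gives $2\chi(F)=\chi(\widetilde S)$. Thus $F$ has genus $h+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fibered}(a)]
Let $k=g-h\ge2$. Choose arcs $\omega_1,\dots,\omega_k\subset\mathrm{int}\,D$ so that $\alpha_1,\omega_1,\dots,\alpha_k,\omega_k$, in this order, form a simple closed curve. Removing small disk neighborhoods of the $\omega_i$ from $D$ leaves a planar surface over which $q$ is a trivial cover. Choose a pants decomposition of this planar surface. Let $B$ be the multicurve in $\widetilde S$ formed by
\begin{itemize}
\item the curves $q^{-1}(\alpha_i')$ and $q^{-1}(\omega_i)$ for $1\le i\le k$, and
\item both lifts of $\partial D$ and of each curve of the chosen pants decomposition.
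\end{itemize}
Up to collars, $B$ cuts $\widetilde S$ into $Z^+$, $Z^-$ and pairs of pants. The twist $\tau_B$ covers a product of twists and half twists supported in the disks $D$ and $D_i'$. Hence $\tau_B\in\mathcal G$.

\medskip\noindent{\bf Claim 1.} We have $\tilde f(B)\cap B=\emptyset$.

\medskip\noindent Proof of Claim 1.
The essential subsurfaces $q^{-1}(D)$ and $q^{-1}(D')$ are disjoint, and no component of the complement of their union is an annulus. So no curve in one is isotopic to a curve in the other. The map $\tilde f$ exchanges them, and the only curves of $B$ outside $q^{-1}(D)$ are the $q^{-1}(\alpha_i')$. A curve common to $\tilde f(B)$ and $B$ would therefore force $q^{-1}(\alpha_i)\in B$ for some $i$. But $\alpha_i$ and $\omega_i$ share exactly one endpoint, since $k\ge2$. So $q^{-1}(\alpha_i)$ crosses $q^{-1}(\omega_i)\in B$ exactly once, and it cannot belong to $B$.

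\medskip
Cap off one boundary circle of $Z$ with its disk in $S$, and push this disk once around a filling loop of the capped surface. By Kra's theorem \cite{Kra} the resulting map of $Z$ is pseudo-Anosov. Its extension to $S$ by the identity is isotopic to the identity. Let $\eta\in\mathcal G$ act by this map on both $Z^+$ and $Z^-$.

Extend $B$ to a pants decomposition $P$ of $\widetilde S$ by adding both lifts of a pants decomposition of $Z$. Then $P\ne B$, the map $\eta$ fixes each curve of $B$, and no curve of $P\setminus B$ is periodic under $\eta$. Replacing $P$ by its image under a high power of $\eta$, we may assume that $(P\setminus B)\cap\tilde f^{-1}(B)=\emptyset$. With Claim 1 this gives $\tilde f(P)\cap B=\emptyset$. Now take $j$ so large that $\eta^{\pm j}(P\setminus B)$ contains no curve of $P\cup\tilde f(P)$. Put
$$a=\eta^j,\qquad b=\eta^j\tilde f,\qquad R=a(P).$$
Then $P\cap R=B$ and $b(P)\cap P=\eta^j(\tilde f(P)\cap\eta^{-j}(P))=\emptyset$. So Proposition \ref{prop_dense} applies on $\widetilde S$.

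The monodromies that it provides are conjugate to maps $\tilde fy$ with
$$y=(w\eta^jw^{-1})\,\tau_B^m\,\eta^j,\qquad w\in\langle\tau_{P\setminus B},\tau_{R\setminus B}\rangle.$$
Each such $w$ commutes with $\sigma$ and is supported in $Z^+\cup Z^-$. So $w\eta^jw^{-1}$ covers a conjugate of a map isotopic to the identity, and $y\in\mathcal G$. By Lemma \ref{lem_half}, all these mapping tori are $\Sigma_g$-bundles and $2$-fold branched covers of $M$.
\end{proof}

\subsection{Sharpness}

We use surfaces of bounded area in a high cyclic cover. Related arguments bound the Heegaard genus and the rank of such covers; see \cite{BR,Souto}. We also need Gabai's theorem that the singular Thurston norm equals the Thurston norm \cite[Corollary 6.18]{Gabai}. For a bundle with fiber $S=\Sigma_h$, $h\ge2$, it says that if a map from $\Sigma_{g'}$ represents the homology class $d[S]$, then
\begin{equation}\label{eq_gabai}
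|d|(2h-2)\le\max(0,2g'-2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_fibered}(b)]
Every integral symplectic matrix is induced by a pseudo-Anosov map \cite{Pap}. So there is a pseudo-Anosov map $f$ of $S=\Sigma_h$ whose action on $H_1(S;\Z)$ has no root of unity as an eigenvalue. Let $\ell$ be the length of a shortest closed geodesic of the hyperbolic manifold $T_f$, and let $C$ bound the norm of the differential of the fibration $T_f\to\R/\Z$. Choose
$$n>4\pi(h+1)C/\ell$$
such that $f^n$ acts trivially on $H_1(S;\Z/3)$, and put $M=T_{f^n}$. The fibration lifts to $\kappa\colon M\to\R/n\Z$ with $\|d\kappa\|\le C$, and every loop in $M$ shorter than $\ell$ is null-homotopic.

We have $b_1(M)=1$, so $[S]$ generates $H_2(M;\Z)$. Let $\psi\in H^1(M;\Z)$ be the dual class. The space $H_1(M;\Z/3)$ has dimension $2h+1$, and every $\Sigma_h$-bundle has a Heegaard splitting of genus $2h+1$. Hence $g(M)=2h+1$. Lemma \ref{lem_half} with $k=1$ and $y=\mathrm{id}$ gives a $2$-fold branched cover of $M$ that is a $\Sigma_{h+1}$-bundle.

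Now let $p\colon N\to M$ be any $2$-fold branched cover that is a $\Sigma_g$-bundle with $g\le h+1$. We show that $N$ is not hyperbolic. We may assume that $g\ge2$. Let $F$ be the fiber, $\mu$ the monodromy, $\phi$ the fibered class and $\sigma$ the covering involution, and put $u=p|_F$.

\medskip\noindent{\bf Claim 1.} We have $u_*[F]=\pm[S]$ and $u^*\psi\ne0$.

\medskip\noindent Proof of Claim 1.
Write $u_*[F]=d[S]$. The transfer of $\phi$ is $d\psi$, so $d\,p^*\psi=\phi+\sigma^*\phi$. If $d=0$, then Lemma \ref{lem_reverse} gives a Heegaard splitting or a one-sided splitting of genus $g$. Then $\pi_1(M)$ is generated by $g+1\le h+2<2h+1$ elements, which is impossible. So $d\ne0$, and \eqref{eq_gabai} gives $d=\pm1$ because $h\ge3$.

Suppose that $u^*\psi=0$. Then $p^*\psi$ is a multiple of $\phi$, and hence so is $\sigma^*\phi$. Thus $\sigma^*\phi=\pm\phi$, and $p^*\psi$ is divisible by $2$. But $p$ is surjective on fundamental groups, since the branch set is non-empty. So $p^*\psi$ is primitive, a contradiction.

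\medskip\noindent{\bf Claim 2.} Any two disjoint non-separating curves in $F$ whose images are null-homotopic in $M$ are isotopic.

\medskip\noindent Proof of Claim 2.
Suppose that they are not isotopic, and surger $F$ along both. The result maps to $M$ and represents $u_*[F]$. It is either connected of genus $g-2$, or it has two components whose genera are positive and add up to $g-1$. In both cases every component has genus at most $h-1$. By \eqref{eq_gabai} every component is null-homologous, contrary to Claim 1.

\medskip\noindent{\bf Claim 3.} The monodromy $\mu$ fixes a non-separating curve.

\medskip\noindent Proof of Claim 3.
Regard $\mathbb H^3$ as the projectivization of the open future cone in $\R^{3,1}$. We allow triangulations of $F$ that are not simplicial. Call a map $u'\colon F\to M$ homotopic to $u$ \emph{straight} if, for some triangulation with at most $4g$ triangles, its lift to $\mathbb H^3$ on each triangle is the projectivization of an affine map into the cone. Such a map is smooth on each closed triangle, and it either embeds the lifted triangle geodesically or sends it into a geodesic. So its area is at most $4\pi g$.

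Call $s\in\R/n\Z$ \emph{good} if it is a regular value of $\kappa\circ u'$ on every simplex, and the restriction of $u'$ to the level set $(\kappa\circ u')^{-1}(s)$ has total length less than $\ell$. By the coarea formula, the integral of this length over $\R/n\Z$ is at most $4\pi gC<n\ell$. Together with Sard's theorem this shows that good values exist.

A good level set is a closed $1$-manifold, and all its components are null-homotopic in $M$. It is dual to $u^*\psi\ne0$, so it has a non-separating component. By Claim 2, the non-separating components of all good level sets represent a single curve $\gamma(u')$. If we vary the affine maps continuously for a fixed triangulation, then a good value remains good for a short time, and its level set moves by an isotopy. So $\gamma(u')$ is constant in such a family.

Fix $z\in F$, and let $\rho\colon\pi_1(F,z)\to\pi_1(M)\subset\mathrm{SO}^+(3,1)$ be a homomorphism in the conjugacy class induced by $u$. Let $\Delta$ be a triangulation whose only vertex is $z$; it has $4g-2$ triangles. Let $x$ be a vector in the cone. Send the lifts of $z$ equivariantly to the $\rho$-orbit of $x$, and extend affinely over the triangles. This defines a straight map, and hence a curve $\gamma(\Delta,\rho,x)$. The cone is connected, so the curve does not depend on $x$. Consequently it does not change when $\rho$ is conjugated in $\pi_1(M)$.

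The curve does not depend on $\Delta$ either. Up to isotopy, any two such triangulations are related by a sequence of diagonal flips \cite{Hatcher}. Consider the square in which a flip takes place, and let $x_1,\dots,x_4$ be the vectors at its corners, in cyclic order. Subdivide the square into four triangles at its center, and send the center to
$$\tfrac{1-t}2(x_1+x_3)+\tfrac t2(x_2+x_4),\qquad0\le t\le1.$$
This is a family of straight maps, for one triangulation with $4g$ triangles, which joins the maps before and after the flip.

Thus the curve $\gamma(\rho)$ depends only on the conjugacy class of $\rho$. Let $\mu$ fix $z$. Pulling back the triangulation by $\mu$ shows that $\gamma(\rho\circ\mu_*)=\mu^{-1}(\gamma(\rho))$. Since $\rho$ extends to $\pi_1(N)$, the homomorphisms $\rho\circ\mu_*$ and $\rho$ are conjugate. Hence $\mu$ fixes $\gamma(\rho)$.

\medskip
By Claim 3 the manifold $N$ contains an essential torus, so it is not hyperbolic. This completes the proof of Theorem \ref{thm_fibered}.
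\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Small $3$-manifolds of large genus}, Geom. Dedicata \textbf{102} (2003), 53--64.

\bibitem{BFPS} K.~L. Baker, D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Large volume fibred knots of fixed genus}, arXiv:2208.02358.

\bibitem{BR} M.~Brittenham and Y.~Rieck, \emph{The Heegaard genus of bundles over $S^1$}, arXiv:math/0608517.

\bibitem{Brooks} R.~Brooks, \emph{On branched coverings of $3$-manifolds which fiber over the circle}, J. Reine Angew. Math. \textbf{362} (1985), 87--101.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FL} A.~Fathi and F.~Laudenbach, \emph{Diff\'eomorphismes pseudo-Anosov et d\'ecomposition de Heegaard}, C. R. Acad. Sci. Paris S\'er. A \textbf{291} (1980), 423--425.

\bibitem{FHS} M.~Freedman, J.~Hass, and P.~Scott, \emph{Least area incompressible surfaces in $3$-manifolds}, Invent. Math. \textbf{71} (1983), 609--642.

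\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of $3$-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Hatcher} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{HKK} S.~Hirose, E.~Kalfagianni, and E.~Kin, \emph{Volumes of fibered $2$-fold branched covers of $3$-manifolds}, arXiv:2208.02977.

\bibitem{KS} Y.~Koda and M.~Sakuma, \emph{Homotopy motions of surfaces in $3$-manifolds}, arXiv:2011.05766.

\bibitem{Kra} I.~Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. \textbf{146} (1981), 231--270.

\bibitem{LM} D.~D. Long and H.~R. Morton, \emph{Hyperbolic $3$-manifolds and surface automorphisms}, Topology \textbf{25} (1986), 575--583.

\bibitem{MS} W.~H. Meeks III and P.~Scott, \emph{Finite group actions on $3$-manifolds}, Invent. Math. \textbf{86} (1986), 287--346.

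\bibitem{Mon} J.~M. Montesinos, \emph{On $3$-manifolds having surface bundles as branched coverings}, Proc. Amer. Math. Soc. \textbf{101} (1987), 555--558.

\bibitem{Morgan} J.~W. Morgan, \emph{On Thurston's uniformization theorem for three-dimensional manifolds}, The Smith conjecture, Academic Press, 1984, pp.~37--125.

\bibitem{Oakley} J.~R. Oakley, \emph{Large volume fibered knots in $3$-manifolds}, arXiv:2308.16756.

\bibitem{Pap} A.~Papadopoulos, \emph{Diff\'eomorphismes pseudo-Anosov et automorphismes symplectiques de l'homologie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 543--546.

\bibitem{Sakuma} M.~Sakuma, \emph{Surface bundles over $S^1$ which are $2$-fold branched cyclic coverings of $S^3$}, Math. Sem. Notes Kobe Univ. \textbf{9} (1981), 159--180.

\bibitem{Souto} J.~Souto, \emph{The rank of the fundamental group of certain hyperbolic $3$-manifolds fibering over the circle}, Geom. Topol. Monogr. \textbf{14} (2008), 505--518.

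\bibitem{ThurstonNotes} W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

\bibitem{Tollefson} J.~L. Tollefson, \emph{Periodic homeomorphisms of $3$-manifolds fibered over $S^1$}, Trans. Amer. Math. Soc. \textbf{223} (1976), 223--234.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
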